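\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textheight=21cm,textwidth=14.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Obstructions to finite-dimensional reduction]
{Obstructions to finite-dimensional reduction for delay and parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite-dimensional reduction fails for a classical model and
for locally generic equations. The Mackey--Glass equation with its standard
parameters has no $C^{1}$ inertial manifold, of any dimension, for any delay
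$\tau\geq0.846$. It has no Lipschitz one for all but countably many such
delays. A one-dimensional inertial manifold is known to exist for
$\tau\leq0.835$. Next, for every positive self-adjoint operator $A$ with
compact inverse and bounded spectral gaps we find an open set of smooth
nonlinearities $F$ in which, generically, the dynamics on the attractor of
$\dot v=-Av+F(v)$ is not bi-Lipschitz conjugate to the dynamics of any
Lipschitz ODE. Thus unbounded spectral gaps are necessary even for a generic
reduction theorem. The same phenomenon occurs for periodically forced scalar
delay equations.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology and formulate the results.

Let $\varphi^{t}$, $t\geq0$, be a semiflow on a real Banach space $\E$. We
call $\M\subset\E$ an $N$-dimensional \emph{Lipschitz manifold} if it is
locally a Lipschitz graph. This means that every $v_{0}\in\M$ has a
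neighborhood in $\M$ of the form $\Phi(B)$. Here $B\subset\R^{N}$ is an open
ball about $0$, the map $\Phi$ is Lipschitz, $\Phi(0)=v_{0}$, and
$\Pi(\Phi(\zeta)-v_{0})=\zeta$ for some $\Pi\in\mathcal L(\E;\R^{N})$.

For a stationary point $v_{0}\in\M$ we use three more terms. The manifold is
\emph{differentiable} at $v_{0}$ if $\Phi$ is differentiable at $0$. It is
\emph{locally invariant} at $v_{0}$ if each $\varphi^{t}$ maps a neighborhood
of $v_{0}$ in $\M$ into $\M$. It \emph{carries an inertial form} near $v_{0}$
if there is a Lipschitz vector field on $B$ whose trajectories are mapped by
$\Phi$ to trajectories of $\varphi$.

An inertial manifold, in the usual sense of an invariant Lipschitz graph over
a spectral subspace of the linear part, contains the global attractor and
carries an inertial form. We will not use its attraction properties.

Suppose $v_{-}$ and $v_{+}$ are stationary points with the following
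properties.
\begin{description}
\item[\textbf{(D)}] Each $\varphi^{t}$ is Fr\'echet differentiable at
$v_{\pm}$. The derivatives form an eventually compact $C_{0}$-semigroup with
generator $L_{\pm}$.
\item[\textbf{(H1)}] $L_{-}$ has no real eigenvalues.
\item[\textbf{(H2)}] $L_{+}$ has exactly one real eigenvalue $\lambda_{0}$.
It is algebraically simple, and all other eigenvalues have smaller real parts.
There is a bounded complete trajectory $u(\cdot)$ which tends to $v_{+}$ as
$t\to-\infty$ in the direction of a unit eigenvector $e_{0}$ for
$\lambda_{0}$.
\end{description}
For merely Lipschitz manifolds we also need a non-resonance condition.
\begin{description}
\item[\textbf{(NR)}] For each of $L_{\pm}$, a sum of an odd number of non-real
eigenvalues is never real. Each eigenvalue is used at most as many times as
its algebraic multiplicity.
\end{description}

\begin{theorem}\label{TH: Parity}
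Assume \textbf{(D)}, \textbf{(H1)} and \textbf{(H2)}. Let $\M$ be an
$N$-dimensional Lipschitz manifold containing $v_{-}$, $v_{+}$ and $u(\R)$.
\begin{enumerate}
\item $\M$ cannot be locally invariant and differentiable at both points
$v_{\pm}$.
\item Under \textbf{(NR)}, $\M$ cannot carry an inertial form near both points
$v_{\pm}$.
\end{enumerate}
\end{theorem}

This applies to the Mackey--Glass equation \cite{MG}
\begin{equation}\label{EQ: MG}
\dot x(t)=-\gamma x(t)+\beta\,\frac{x(t-\tau)}{1+|x(t-\tau)|^{\kappa}},
\qquad \beta>\gamma>0,\quad \kappa>1,
\end{equation}
in the space $\E=C([-\tau,0];\R)$.

\begin{corollary}\label{COR: MG}
Suppose that
\begin{equation}\label{EQ: Threshold}
\gamma\,(\kappa-1-\kappa\gamma/\beta)\,\tau e^{\gamma\tau}>1/e.
\end{equation}
Then the global attractor of \eqref{EQ: MG} lies in no locally invariant
finite-dimensional $C^{1}$ manifold. For fixed $\beta,\gamma,\kappa$ and all
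but countably many $\tau$ satisfying \eqref{EQ: Threshold}, it lies in no
finite-dimensional Lipschitz manifold carrying an inertial form. Both
statements hold already for the attractor in the cone of non-negative
functions, and after any modification of the equation away from the attractor.
\end{corollary}

\begin{remark}
Let $\Lambda=\beta\max\{1,(\kappa-1)^{2}/4\kappa\}$ be the Lipschitz constant
of the nonlinearity. A one-dimensional inertial manifold exists if
$\Lambda\tau e^{\gamma\tau}<1/e$. This is the classical small delay condition
(see \cite{Chicone}). It is also the frequency condition of
\cite{AnPB,AnIM} with $\nu=\gamma+1/\tau$.

For the standard values $\beta=0.2$, $\gamma=0.1$, $\kappa=10$ it holds for
$\tau\leq0.835$, whereas \eqref{EQ: Threshold} holds for $\tau\geq0.846$. If
$\beta/\gamma=2\kappa/(\kappa-1)$ and $\kappa\geq6$, the two thresholds
coincide. So, once the one-dimensional manifold is lost, no smooth inertial
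manifold of a higher dimension replaces it.
\end{remark}

Theorem \ref{TH: Parity} leaves room for a weaker reduction, which concerns
the attractor $\mathcal A$ alone and was studied by A.~V.~Romanov
\cite{RomanovFD}. We say that $\mathcal A$ has a \emph{Lipschitz model} if a
bi-Lipschitz embedding of $\mathcal A$ into some $\R^{N}$ takes trajectories
to solutions of an ODE with a Lipschitz right-hand side. For a $1$-periodic
equation we only ask that the embedding conjugate the period map to a
restriction of the time-one map of such an ODE, possibly non-autonomous. An
inertial manifold provides a Lipschitz model. So does a Lipschitz graph over a
spectral subspace that contains $\mathcal A$, whether or not it is invariant.

Let $A$ be a positive self-adjoint operator with compact inverse in an
infinite-dimensional real Hilbert space $\HH$, with eigenvalues
$\lambda_{1}\leq\lambda_{2}\leq\ldots$. We write $C^{\infty}_{b}$ for the
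Fr\'echet space of smooth maps that are bounded together with each of their
derivatives. Consider
\begin{equation}\label{EQ: Parab}
\dot v=-Av+F(v),\qquad F\in C^{\infty}_{b}(\HH;\HH).
\end{equation}
If $\sup_{n}(\lambda_{n+1}-\lambda_{n})=\infty$, every such equation has an
inertial manifold \cite{FST,Zelik}. Our second main result is a strong
converse.

\begin{theorem}\label{TH: Parab}
Let $\sup_{n}(\lambda_{n+1}-\lambda_{n})<\infty$. Then there are a non-empty
open set $\mathcal U\subset C^{\infty}_{b}(\HH;\HH)$ and a dense $G_{\delta}$
subset of $\mathcal U$ on which the global attractor of \eqref{EQ: Parab} has
no Lipschitz model.
\end{theorem}

The assumption holds, for instance, for $A=I-\Delta$ on the standard
three-dimensional torus. The same mechanism works for one scalar delay
equation.

\begin{theorem}\label{TH: Delay}
There are a non-empty open set
$\mathcal U\subset C^{\infty}_{b}(\R/\Z\times\R^{2};\R)$ and a dense
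$G_{\delta}$ subset of $\mathcal U$ on which the global attractor of
\begin{equation}\label{EQ: Periodic}
\dot x(t)=-x(t)+g(t,x(t),x(t-1))
\end{equation}
has no Lipschitz model.
\end{theorem}

Our starting point is the paper of M.~M.~Anikushin \cite{AnPB}. It derives the
Poincar\'e--Bendixson theory of R.~A.~Smith \cite{Smith} from inertial
manifolds, which are constructed for delay and parabolic equations by means of
frequency conditions. These conditions depend on how the equation is split
into linear and nonlinear parts. When they fail, one may hope that another
splitting, a higher dimension or a small perturbation of the equation will
restore the reduction. The results above show that in general none of these
helps.

The idea of comparing the parity of the dimension at two stationary points is
due to Romanov \cite{RomanovThree}, and part (1) of Theorem \ref{TH: Parity}
is his argument. It has been applied to specially designed abstract and
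nonlocal parabolic equations \cite{RomanovThree,EKZ,RomanovNonlocal}. We add
the Lipschitz case, where no tangent space at the stationary point is
available. We also observe that a change of sign of the delayed feedback
produces the required spectra in standard models. Other obstructions were found
by X.~Mora and J.~Sol\`a-Morales \cite{Mora} for smooth manifolds of damped
wave equations, and by J.~Mallet-Paret, G.~R.~Sell and Z.~Shao \cite{MSS} for
normally hyperbolic manifolds.

Parabolic attractors without Lipschitz models were constructed by A.~Eden,
V.~Kalantarov and S.~Zelik \cite{EKZ} under the assumption of Theorem
\ref{TH: Parab}. A.~Kostianko and S.~Zelik \cite{KZ} constructed them for
reaction-diffusion-advection systems. In these examples a periodic linear
equation moves every Fourier mode exactly to another one, which takes
infinitely many exact conditions. We know of no earlier result showing that
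the phenomenon is generic in an open set.

We borrow from \cite{EKZ} the alternation of two ways of pairing the modes.
The use of non-real multipliers of different periodic orbits against dominated
splittings is familiar from C.~Bonatti, L.~D\'iaz and E.~Pujals \cite{BDP}.
The passage from dense tangencies to a residual set goes back to S.~Newhouse
\cite{Newhouse}. The step that joins these ideas is Lemma \ref{LEM: Passage}.
It shows that a long passage near a saddle raises the decay rate of a tangent
vector to the attractor by one level, at the cost of an arbitrarily small
smooth perturbation.

Section \ref{SEC: Prelim} collects facts on characteristic roots and
heteroclinic orbits. Theorem \ref{TH: Parity} is proved in Section
\ref{SEC: Parity}, and an abstract genericity theorem in Section
\ref{SEC: Generic}. Sections \ref{SEC: Delay} and \ref{SEC: Parab} contain the
applications to delay and parabolic equations. Section \ref{SEC: Further}
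describes what remains open.

\section{Preliminaries}\label{SEC: Prelim}

\subsection{Characteristic roots}

The substitution $z=(\lambda-a)\tau$ turns the equation
$\lambda=a+be^{-\lambda\tau}$ into
\begin{equation}\label{EQ: Lambert}
ze^{z}=c,\qquad c=b\tau e^{-a\tau}.
\end{equation}

\begin{lemma}\label{LEM: Roots}
Let $c\in\R\setminus\{0,-1/e\}$. All roots of \eqref{EQ: Lambert} are simple.
There is one real root if $c>0$, there are two if $-1/e<c<0$, and there are
none if $c<-1/e$.

The non-real roots form infinitely many conjugate pairs with distinct real
parts, lying to the left of the real roots. Their imaginary parts are strictly
monotone analytic functions of $c$. For all but countably many
$c\in(-\infty,-1/e)\cup(0,\infty)$, no sum of an odd number of distinct
non-real roots is real.
\end{lemma}

\begin{proof}
A multiple root must equal $-1$, and the count of real roots is elementary. A
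number $z=x+iy$ with $y>0$ is a root if and only if
\[
x=-y\cot y,\qquad c=-\frac{y}{\sin y}\,e^{-y\cot y}.
\]
Here $d\log|c|/dy=((1-y\cot y)^{2}+y^{2})/y>0$. As $y$ runs through
$((2j-1)\pi,2j\pi)$, $c$ runs from $0$ to $+\infty$. As $y$ runs through
$(2j\pi,(2j+1)\pi)$, $c$ runs from $0$ to $-\infty$ if $j\geq1$, and from
$-1/e$ to $-\infty$ if $j=0$.

Since $x^{2}+y^{2}=c^{2}e^{-2x}$, the real part determines the pair, and
$|x|e^{x}<|c|$. For $c>0$ this puts $x$ to the left of the real root. For
$-1/e<c<0$ it puts $x$ outside the segment between the real roots, which
contains $-1$. In that case $y>2\pi$ forces $x<-1$.

Finally, every imaginary part tends to an odd multiple of $\pi$ as $c\to0+$
and as $c\to-\infty$. Hence the imaginary part of a sum of an odd number of
non-real roots is a non-zero analytic function on each of the two half-lines.
There are countably many such functions, and each has countably many zeros.
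\end{proof}

\subsection{Heteroclinic orbits of maps}

Let $\Psi$ be a $C^{2}$ map from an open subset of $\E$ to $\E$ with compact
derivatives. The \emph{multipliers} $\mu_{1},\mu_{2},\ldots$ of a fixed point
$o$ are the non-zero eigenvalues of $D\Psi(o)$, repeated according to
multiplicity and ordered by decreasing modulus. We call $n$ a \emph{gap} of
$o$ if $|\mu_{n}|>|\mu_{n+1}|$. The \emph{index} of a hyperbolic fixed point
is the number of multipliers outside the unit circle.

Let $z=(z_{j})_{j\in\Z}$ be an orbit from a hyperbolic fixed point $o$ to
another one, $o'$. A \emph{solution along} $z$ is a sequence with
$v_{j+1}=D\Psi(z_{j})v_{j}$. We use two standard facts. The first is the
roughness of discrete dichotomies \cite[Section 7.6]{Henry}.

\begin{description}
\item[\textbf{(F1)}] Let $m$ be a gap of $o$ and
$|\mu_{m}(o)|>\rho>|\mu_{m+1}(o)|$. The solutions that are $O(\rho^{j})$ as
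$j\to-\infty$ form an $m$-dimensional space $U^{m}(z)$. Its section at time
$j$ converges, as $j\to-\infty$, to the spectral subspace of
$\mu_{1}(o),\ldots,\mu_{m}(o)$.

Let $l$ be a gap of $o'$ and $|\mu_{l}(o')|>\rho>|\mu_{l+1}(o')|$. The
solutions, defined from some time on, that are $O(\rho^{j})$ as $j\to+\infty$
form a space $S^{l}(z)$. It is the kernel of a continuous linear map $\ell$
with values in $\R^{l}$, which is onto if the initial time is large.

These spaces do not depend on $\rho$. Both $U^{m}$ and $\ell$ vary
continuously under uniformly small perturbations of the operators
$D\Psi(z_{j})$ in the past and in the future, respectively.
\end{description}

We say that $z$ is in \emph{$(m,l)$-general position} if $\ell$ has rank
$\min\{m,l\}$ on $U^{m}(z)$. This is an open condition. The orbit is
\emph{transversal} if the indices $m$ of $o$ and $l$ of $o'$ satisfy $m\geq l$
and $z$ is in $(m,l)$-general position. The second fact is a form of the
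inclination lemma; see \cite{HaleLin} for non-invertible maps in Banach
spaces.

\begin{description}
\item[\textbf{(F2)}] Transversal orbits persist under $C^{1}$-small
perturbations of $\Psi$. Let $z$ from $r$ to $o$ and $h$ from $o$ to $o'$ be
transversal. Then for all large $k$ there is a \emph{glued orbit} $z^{k}$ from
$r$ to $o'$, transversal uniformly in $k$, such that
\[
\sup_{j\leq k/2}\|z^{k}_{j}-z_{j}\|+\sup_{j>k/2}\|z^{k}_{j}-h_{j-k}\|\to0.
\]
Moreover, $\|z^{k}_{j}-o\|\leq C(\vartheta^{j}+\vartheta^{k-j})$ for
$0\leq j\leq k$, with $C$ and $\vartheta<1$ independent of $k$.
\end{description}

General position will be obtained from the next lemma.

\begin{lemma}\label{LEM: Rank}
Suppose $z$ is not in $(m,l)$-general position. Take a non-zero
$v\in U^{m}(z)$ with $\ell(v)=0$. Consider smooth one-parameter perturbations
of $\Psi$ which preserve $z$ and do not change $D\Psi(z_{j})$ for
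$|j|\geq j_{0}$. Suppose the first variations of $v_{j_{0}}$ under these
perturbations are dense in $\E$ and all $D\Psi(z_{j})$ have dense ranges. Then
an arbitrarily small such perturbation increases the rank of $\ell$ on
$U^{m}(z)$.
\end{lemma}

\begin{proof}
Take a non-zero functional $\eta$ on $\R^{l}$ that annihilates
$\ell(U^{m})$. By the density assumptions, the first variation of
$\eta\ell(v)$ is non-zero for some perturbation. Border a maximal non-singular
minor by the column $v$ and the row $\eta$. The new minor has a non-zero
derivative with respect to the parameter.
\end{proof}

\section{Parity of the dimension}\label{SEC: Parity}

In the two lemmas below, $v_{0}$ is one of the points $v_{\pm}$, $L$ is the
corresponding generator and $T(t)$ is its semigroup. We assume that $\M$
carries an inertial form near $v_{0}$. The first lemma provides a substitute
for the tangent space.

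\begin{lemma}\label{LEM: Blowup}
There are a finite-dimensional spectral subspace $V$ of $L$ and a Lipschitz
map $\Phi_{0}\colon\R^{N}\to V$ with $\Pi\Phi_{0}=\mathrm{id}$, whose image
$\M_{0}$ satisfies $e^{tL}\M_{0}=\M_{0}$ for all $t\in\R$. If $v_{0}=v_{+}$,
then $0,e_{0}\in\M_{0}$.
\end{lemma}

\begin{proof}
Let $X$ be the vector field of the inertial form and $\Lambda_{0}$ its
Lipschitz constant. Note that $X(0)=0$. Put
\[
\Phi_{r}(\zeta)=\frac{\Phi(r\zeta)-v_{0}}{r},\qquad
X_{r}(\zeta)=\frac{X(r\zeta)}{r},
\]
and let $\xi^{t}_{r}$ be the local flow of $X_{r}$. By \textbf{(D)}, for each
$t\geq0$ we have
\[
\Phi_{r}(\zeta)=T(t)\Phi_{r}(\xi_{r}^{-t}\zeta)+o(1)\quad\text{as }r\to0,
\]
uniformly for bounded $\zeta$. Choose $t$ for which $T(t)$ is compact. Then
the Arzel\`a--Ascoli theorem gives a sequence $r\to0$ along which
$\Phi_{r}\to\Phi_{0}$ and $X_{r}\to X_{0}$ locally uniformly. The limits are
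Lipschitz, and $T(t)\Phi_{0}=\Phi_{0}\circ\xi^{t}_{0}$ for all $t\geq0$.

So every point of $\M_{0}$ lies on a complete trajectory of $T(t)$ which is
$O(e^{\Lambda_{0}|t|})$ as $t\to-\infty$. Such trajectories belong to the
spectral subspace $V$ of the eigenvalues with $\re\lambda\geq-\Lambda_{0}$.

If $v_{0}=v_{+}$, choose $t_{r}\to-\infty$ with $\|u(t_{r})-v_{+}\|=r$. The
points $(u(t_{r})-v_{+})/r$ lie in the image of $\Phi_{r}$ and converge to
$e_{0}$.
\end{proof}

\begin{lemma}\label{LEM: RealSum}
Some sum of $N$ eigenvalues of $L$ is real. If $v_{0}=v_{+}$, then some sum of
$N-1$ non-real eigenvalues is real.
\end{lemma}

\begin{proof}
Let $\zeta$ be a point of differentiability of $\Phi_{0}$, and let
$W\subset V$ be the range of $D\Phi_{0}(\zeta)$. Let $K$ be the Lipschitz
constant of $\Phi_{0}$. Every difference $d$ of two points of $\M_{0}$
satisfies $\|d\|\leq K|\Pi d|$. Since $\M_{0}$ is invariant, the same
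inequality holds on $e^{tL}W$ for all $t$.

Let $w\in\bigwedge^{N}V$ be the exterior product of a suitably oriented basis
of $W$. We keep the notation $e^{tL}$ for the induced group on exterior
powers. Then, for some $c>0$,
\begin{equation}\label{EQ: Positive}
\Delta(t):=\big(\textstyle\bigwedge^{N}\Pi\big)(e^{tL}w)\geq c\,\|e^{tL}w\|
\qquad\text{for all }t.
\end{equation}

By the Jordan decomposition, $\|e^{tL}w\|\asymp t^{k}e^{\sigma t}$ as
$t\to+\infty$, for some $k\geq0$ and $\sigma\in\R$. Moreover,
$\Delta(t)=t^{k}e^{\sigma t}(P(t)+o(1))$ with a trigonometric polynomial $P$.
By \eqref{EQ: Positive}, $P$ has a positive mean value. Hence $w$ has a
non-zero component in the root subspace that corresponds to the real number
$\sigma$. The eigenvalues of the generator on $\bigwedge^{N}V$ are sums of $N$
eigenvalues of $L$. This proves the first statement.

Now let $v_{0}=v_{+}$. Write $V=\R e_{0}\oplus V'$ with $V'$ invariant. The
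$e_{0}$-coordinate of $\Phi_{0}$ is a non-constant Lipschitz function. By
Rademacher's theorem we can therefore choose $\zeta$ so that
$W\not\subset V'$. Up to a factor,
\[
w=e_{0}\wedge w'+f\wedge w',\qquad f\in V',\quad
0\neq w'\in\textstyle\bigwedge^{N-1}V'.
\]
By \textbf{(H2)}, the image of the second term under $e^{tL}$ is exponentially
smaller than that of the first. So the component for $\sigma$ lies in
$e_{0}\wedge\bigwedge^{N-1}V'$. Thus $\sigma-\lambda_{0}$ is a sum of $N-1$
eigenvalues of $L|_{V'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH: Parity}]
(1) Let $W_{\pm}$ be the range of $D\Phi(0)$ at $v_{\pm}$. Local invariance
gives
\[
\varphi^{t}(\Phi(\zeta))=\Phi\big(\Pi(\varphi^{t}(\Phi(\zeta))-v_{\pm})\big)
\]
for small $\zeta$. Differentiating at $0$, we see that $W_{\pm}$ is invariant
under the linearized semigroup. Being finite-dimensional, it is an invariant
subspace of $L_{\pm}$. By \textbf{(H1)}, $\dim W_{-}$ is even. On the other
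hand, $e_{0}\in W_{+}$, so $\dim W_{+}$ is odd by \textbf{(H2)}. Both
dimensions equal $N$, which is a contradiction.

(2) By Lemma \ref{LEM: RealSum} and \textbf{(NR)}, both $N$ and $N-1$ would be
even.
\end{proof}

\section{Generic absence of Lipschitz models}\label{SEC: Generic}

The following lemma is the heart of Theorems \ref{TH: Parab} and
\ref{TH: Delay}. Its proof uses a linear version of the boundary value problem
of L.~P.~Shilnikov.

\begin{lemma}\label{LEM: Passage}
Let $z$, $h$ and $z^{k}$ be as in \textbf{(F2)}, and assume the following.
\begin{description}
\item[$\mathbf{(P_{n})}$] The numbers $n$ and $n+2$ are gaps of $o$, and
$\mu_{n+1}(o)=\overline{\mu_{n+2}(o)}=\rho e^{i\theta}$ with $\theta/\pi$
irrational. The number $n+1$ is a gap of $o'$. The orbit $h$ is in $(n,n+1)$-
and $(n+2,n+1)$-general position.
\end{description}
Let $D\subset\E$ be a linear subspace such that $D\Psi^{j}(z_{0})D$ is dense
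for all large $j$. Let $v\in S^{n}(z)$ be defined for $j\geq0$, and let
$v^{k}_{0}\to v_{0}$.

Then, along some sequence $k\to\infty$, there are $d_{k}\to0$ in a fixed
finite-dimensional subspace of $D$ with the following property. The solution
along $z^{k}$ with the value $v^{k}_{0}+d_{k}$ at time $0$ belongs to
$S^{n+1}(z^{k})$.
\end{lemma}

\begin{proof}
We divide all derivatives of $\Psi$ by $\rho$, which multiplies solutions by
$\rho^{-j}$. Put $M=D\Psi(o)/\rho$. Let $\E=\E_{1}\oplus\E_{2}\oplus\E_{3}$ be
the decomposition that corresponds to the spectrum of $M$ outside, on and
inside the unit circle. Let $P_{1},P_{2},P_{3}$ be its projectors. Then
$\dim\E_{1}=n$, and $M$ acts on the plane $\E_{2}$ as the rotation by $\theta$
for a suitable Euclidean norm. Put
\[
G_{m}=M^{m}(I-P_{1})\quad(m\geq0),\qquad G_{m}=-M^{m}P_{1}\quad(m<0).
\]
These operators are uniformly bounded.

\emph{Step 1. Three boundary value problems.}
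Consider the equation
\[
y_{j+1}=(M+R_{j})y_{j}+g_{j},\qquad j_{1}\leq j<j_{2},
\]
with the conditions $(I-P_{1})y_{j_{1}}=s$ and $P_{1}y_{j_{2}}=e$. It is
equivalent to
\begin{equation}\label{EQ: BVP}
y_{j}=M^{j-j_{1}}s+M^{j-j_{2}}e
+\sum_{i=j_{1}}^{j_{2}-1}G_{j-i-1}(R_{i}y_{i}+g_{i}).
\end{equation}
If $\sum\|R_{j}\|\leq\delta$ and $\delta$ is small, the contraction principle
gives a unique solution, and
\begin{equation}\label{EQ: BVPest}
\sup_{j}\|y_{j}\|\leq C\Big(\|s\|+\|e\|+\sum_{j}\|g_{j}\|\Big)
\end{equation}
with $C$ independent of $j_{1}$ and $j_{2}$.

By \textbf{(F2)} we can fix a large $J$ so that this smallness condition holds
along $z^{k}$ on $[J,k-J]$ for all large $k$, along $z$ on $[J,\infty)$, and
along $h$ on $(-\infty,-J]$.

Along $z$ we solve \eqref{EQ: BVP} with $j_{1}=J$, $j_{2}=\infty$, $g=0$ and
without the term containing $e$. The solution is bounded and has the form
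$y_{j}=M^{j-J}\omega(s)+o(1)$ with $\omega(s)\in\E_{2}$. Put
$\alpha(s)=P_{1}y_{J}$. The linear maps $\alpha$ and $\omega-P_{2}$ have norms
$O(\delta)$. The solutions obtained in this way lie in $S^{n}(z)$ and form a
space of codimension $n$. Hence $S^{n}(z)$ is given by the equation
$P_{1}y_{J}=\alpha((I-P_{1})y_{J})$.

Along $h$ we solve \eqref{EQ: BVP} with $j_{1}=-\infty$, $j_{2}=-J$, $g=0$ and
with the first term replaced by $M^{j+J}u$, where $u\in\E_{2}$. We get a
bounded solution $Y(e,u)$ with $Y_{j}=M^{j+J}u+o(1)$ as $j\to-\infty$. A count
of dimensions gives
\[
U^{n+2}(h)=Y(\E_{1}\times\E_{2}),\qquad U^{n}(h)=Y(\E_{1}\times\{0\}).
\]

Along $z^{k}$ we let $y^{k}(s,e)$ be the solution on $[J,k-J]$ with $g=0$.

\emph{Step 2. The limit of a long passage.}
Suppose $M^{k-2J}|_{\E_{2}}\to Q$ along a sequence of $k$. We claim that
\begin{equation}\label{EQ: Limit}
P_{1}y^{k}_{J}(s,e)\to\alpha(s),\qquad
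y^{k}_{k-J}(s,e)\to Y_{-J}(e,Q\omega(s)).
\end{equation}
Indeed, take the bounded solution along $z$ with the datum $s$ for
$j\leq k/2$, and continue it by $Y_{j-k}(e,Q\omega(s))$ for $j>k/2$. This
sequence satisfies the boundary conditions of $y^{k}(s,e)$. It solves the
equation along $z^{k}$ with defects $g_{j}$.

The defect at the junction tends to zero by the choice of $Q$. The sum of the
norms of the other defects tends to zero by \textbf{(F2)} and dominated
convergence. So \eqref{EQ: Limit} follows from \eqref{EQ: BVPest}.

\emph{Step 3. The choice of the rotation.}
Let $\ell$ and $\ell_{k}$ define $S^{n+1}(h)$ at time $-J$ and
$S^{n+1}(z^{k})$ at time $k-J$. By \textbf{(F1)} we may assume
$\ell_{k}\to\ell$.

By general position, the map $(e,u)\mapsto\ell Y_{-J}(e,u)$ is onto $\R^{n+1}$
and is injective on $\E_{1}\times\{0\}$. Its kernel is therefore a line on
which $u$ does not vanish identically. Put $s_{*}=(I-P_{1})v_{J}$. Choose
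$(e_{*},u_{*})$ on this line with $|u_{*}|=|\omega(s_{*})|$, and a rotation
$Q$ with $Q\omega(s_{*})=u_{*}$. Since $\theta/\pi$ is irrational,
$M^{k-2J}|_{\E_{2}}\to Q$ along some sequence of $k$.

\emph{Step 4. The exact solution.}
For small $\delta$ the map
\[
x\mapsto\big(P_{1}x-\alpha(s),\,\omega(s)\big),\qquad s=(I-P_{1})x,
\]
takes $\E$ onto $\E_{1}\times\E_{2}$. By density it is already onto on
$D\Psi^{J}(z_{0})D'$, for some finite-dimensional $D'\subset D$.

For $d\in D'$, let $x^{k}(d)$ be the value at time $J$ of the solution along
$z^{k}$ that starts from $v_{0}^{k}+d$. Define affine maps
$\Theta_{k}\colon D'\times\E_{1}\to\E_{1}\times\R^{n+1}$ by
\[
\Theta_{k}(d,e)=\big(P_{1}x^{k}(d)-P_{1}y_{J},\ \ell_{k}y_{k-J}\big),\qquad
y=y^{k}\big((I-P_{1})x^{k}(d),e\big).
\]
By \eqref{EQ: BVPest} and \eqref{EQ: Limit}, they converge to
\[
\Theta(d,e)=\big(P_{1}x-\alpha(s),\ \ell Y_{-J}(e,Q\omega(s))\big),
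\]
where $x=\lim x^{k}(d)$ and $s=(I-P_{1})x$.

We have $\Theta(0,e_{*})=0$. The linear part of $\Theta$ is onto, by the
choice of $D'$ and by Step 3. Hence, for large $k$ in our sequence,
$\Theta_{k}$ has zeros $(d_{k},e_{k})\to(0,e_{*})$. The first component of the
equation $\Theta_{k}=0$ says that the solution starting from
$v^{k}_{0}+d_{k}$ coincides with $y$. The second says that it lies in
$S^{n+1}(z^{k})$.
\end{proof}

Now let $\mathcal U$ be an open subset of a Fr\'echet space. Let $\Psi_{f}$,
$f\in\mathcal U$, be maps as in Section \ref{SEC: Prelim}, depending
continuously on $f$ in the $C^{1}$ sense. We impose three conditions.

\begin{description}
\item[\textbf{(G1)}] Each $\Psi_{f}$ has hyperbolic fixed points $p,q,r$ of
indices $1,1,2$, which are continuous in $f$. It has transversal orbits
$h^{+}$ from $p$ to $q$ and $h^{-}$ from $q$ to $p$. Certain transversal
orbits from $r$ to $p$ or $q$ are declared \emph{admissible}. At least one of
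them ends at $p$. Gluing an admissible orbit with $h^{\pm}$ gives admissible
orbits for all large $k$.

\item[\textbf{(G2)}] For every $N$ the following holds on a dense subset of
$\mathcal U$. Condition $\mathbf{(P_{n})}$ is satisfied by
$(o,o',h)=(p,q,h^{+})$ for all odd $n\leq N$, and by $(q,p,h^{-})$ for all
even $n\leq N$.

\item[\textbf{(G3)}] For every admissible $z$ there is a subspace $D$ as in
Lemma \ref{LEM: Passage} with the following property. Let
$v^{k}\in U^{2}(z^{k})$ converge to a non-zero $v\in U^{2}(z)$, and let
$d_{k}\to0$ in a finite-dimensional subspace of $D$. Then there are
$f_{k}\to f$ such that, for large $k$:
\begin{itemize}
\item $\Psi_{f_{k}}=\Psi_{f}$ near the closures of $h^{\pm}$ and of
$\{z^{k}_{j}\colon j\geq1\}$;
\item $z^{k}$ is an admissible orbit of $\Psi_{f_{k}}$;
\item for $\Psi_{f_{k}}$, some non-zero element of $U^{2}(z^{k})$ coincides
for $j\geq1$ with the unperturbed solution that starts from $v^{k}_{0}+d_{k}$.
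\end{itemize}
\end{description}

\begin{theorem}\label{TH: Generic}
Assume \textbf{(G1)}, \textbf{(G2)} and \textbf{(G3)}. Then for all $f$ in a
dense $G_{\delta}$ subset of $\mathcal U$ the unstable set $W^{u}(r)$
satisfies
\begin{equation}\label{EQ: Collapse}
\inf\Big\{\frac{\|\Psi_{f}(x)-\Psi_{f}(y)\|}{\|x-y\|}\colon
x,y\in W^{u}(r),\ x\neq y\Big\}=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal G_{\varepsilon}$ be the set of $f$ for which the infimum is less
than $\varepsilon$. Points of $W^{u}(r)$ are finite iterates of points of the
local unstable manifold, which depends continuously on $f$. So
$\mathcal G_{\varepsilon}$ is open. By Baire's theorem it remains to prove
that it is dense.

Take any non-empty open subset of $\mathcal U$. After shrinking it, we find
$N$ such that $p$ and $q$ have at most $N$ multipliers of modulus
$\geq\varepsilon$ throughout this subset. All perturbations below are chosen
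to stay in it. Start with $f$ given by \textbf{(G2)} and an admissible orbit
$z$ ending at $p$. The plane $U^{2}(z)$ contains a non-zero $v\in S^{1}(z)$.

Suppose we have an admissible orbit $z$ and a non-zero
$v\in U^{2}(z)\cap S^{n}(z)$ with $n<N$, where $z$ ends at $p$ for odd $n$ and
at $q$ for even $n$. Glue $z$ with the orbit $h^{\pm}$ that leaves its
endpoint. By \textbf{(F1)} there are $v^{k}\in U^{2}(z^{k})$ converging to
$v$. Lemma \ref{LEM: Passage} and \textbf{(G3)} give an arbitrarily small
perturbation of $f$ for which $U^{2}(z^{k})\cap S^{n+1}(z^{k})\neq\{0\}$. The
new orbit ends at the other fixed point. The conditions in \textbf{(G2)} still
hold, because nothing has changed near the closures of $h^{\pm}$.

After finitely many steps we reach a non-zero $v\in U^{2}(z)\cap S^{N}(z)$. It
is $O(\rho^{j})$ as $j\to+\infty$ with some $\rho<\varepsilon$. Hence
$\|v_{j+1}\|<\varepsilon\|v_{j}\|$ for some $j$. The vector $v_{j}$ is the
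velocity at $z_{j}$ of a $C^{1}$ curve in $W^{u}(r)$, namely of an iterate of
a curve in the local unstable manifold. Two nearby points of this curve show
that the perturbed $f$ belongs to $\mathcal G_{\varepsilon}$.
\end{proof}

\section{Scalar delay equations}\label{SEC: Delay}

Consider the equation $\dot x(t)=f(x(t),x(t-\tau))$ with $f\in C^{1}$. At a
constant solution put $a=\partial_{1}f$ and $b=\partial_{2}f$. Condition
\textbf{(D)} holds there. The eigenvalues of the generator, with their
multiplicities, are the roots of $\lambda=a+be^{-\lambda\tau}$ \cite{HVL}.

By Lemma \ref{LEM: Roots}, \textbf{(H1)} holds if $b\tau e^{-a\tau}<-1/e$. If
$b>0$ and $a+b>0$, the only real root is positive and dominant. The
corresponding strong unstable manifold then gives the trajectory in
\textbf{(H2)}, provided that it stays bounded.

So Theorem \ref{TH: Parity} applies to every dissipative equation that has
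stationary points of both kinds. This is a $C^{1}$-open condition on $f$. For
example, it holds for Nicholson's equation
$\dot x=-\delta x+\beta x(t-\tau)e^{-x(t-\tau)}$ when
$\delta(\log(\beta/\delta)-1)\tau e^{\delta\tau}>1/e$.

\subsection{The Mackey--Glass equation}

\begin{proof}[Proof of Corollary \ref{COR: MG}]
Take $v_{+}=0$ and $v_{-}=(\beta/\gamma-1)^{1/\kappa}$. At both points
$a=-\gamma$. At $v_{+}$ we have $b=\beta>\gamma$. At $v_{-}$ we have
$b=-\gamma(\kappa-1-\kappa\gamma/\beta)$, so \eqref{EQ: Threshold} is exactly
the inequality $c<-1/e$.

One branch of the strong unstable manifold of $v_{+}$ is positive. It remains
positive and bounded, so it lies in the attractor of the non-negative cone.
Part (1) of Theorem \ref{TH: Parity} gives the first statement.

At each of the two points, $c=b\tau e^{\gamma\tau}$ is strictly monotone in
$\tau$. By Lemma \ref{LEM: Roots}, \textbf{(NR)} holds for all but countably
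many $\tau$ satisfying \eqref{EQ: Threshold}. Part (2) gives the second
statement. We have used the equation only near $v_{\pm}$ and $u(\R)$.
\end{proof}

\subsection{Periodically forced equations}

\begin{proof}[Proof of Theorem \ref{TH: Delay}]
Write $f(t,x,y)=-x+g(t,x,y)$, and let $\Psi_{f}$ be the period map on
$\E=C([-1,0];\R)$. Along a solution $x(\cdot)$ the variational equation is
\[
\dot v(t)=a(t)v(t)+b(t)v(t-1),\qquad a=f_{x},\quad b=f_{y}.
\]
By the \emph{trace} of the solution we mean the curve
$(t\bmod1,x(t),x(t-1))$. Suppose a compact arc of the trace is embedded and is
not approached by the rest of the trace, except by its own continuations. Then
we can add to $f$ a cut-off of
\begin{equation}\label{EQ: Tube}
\delta_{1}(t)\,(x-x(t))+\delta_{2}(t)\,(y-x(t-1)),
\end{equation}
supported in an arbitrarily thin tube around the arc. This preserves the
solution. It changes $a$ and $b$ by any given smooth functions $\delta_{1}$
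and $\delta_{2}$ supported in the corresponding time interval.

\emph{Step 1. Multipliers.}
Let $x(\cdot)$ be $1$-periodic, and let $\bar a,\bar b$ be the mean values of
$a,b$. The operator $D\Psi$ is a rank-one perturbation of a Volterra operator.
Solving $\dot v=(a+b/\mu)v$, we find that its perturbation determinant is
$1-\mu^{-1}\exp(\bar a+\bar b/\mu)$. Hence the multipliers, with
multiplicities, are the numbers $\mu=e^{\lambda}$ with
$\lambda=\bar a+\bar b e^{-\lambda}$. The formula $\lambda=\bar a+\bar b/\mu$
shows that $\mu$ is real only when $\lambda$ is real.

\emph{Step 2. An example.}
Start with an autonomous $f_{0}$ which equals
\[
y\ \text{ near }(0,0),\qquad 2(x-1)-(y-1)\ \text{ near }(1,1),
\]
\[
3(x+1)-4(y+1)\ \text{ near }(-1,-1).
\]
Then $p\equiv0$, $q\equiv1$ and $r\equiv-1$ are fixed points. At $p$ there is
one real characteristic root, and it is positive. At $q$ there are two, of
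opposite signs. At $r$ there are two, both positive. All non-real roots have
negative real parts, because they satisfy $|\lambda-\bar a|>|\bar b|$. So the
indices are $1,1,2$. By Lemma \ref{LEM: Roots}, the conjugate pairs of
multipliers are
\begin{equation}\label{EQ: Alternate}
(\mu_{2},\mu_{3}),(\mu_{4},\mu_{5}),\ldots\ \text{ at }p,\qquad
(\mu_{3},\mu_{4}),(\mu_{5},\mu_{6}),\ldots\ \text{ at }q,
\end{equation}
and different pairs have different moduli. By Step 1 this persists for all
nearby $f$.

Choose smooth functions $h^{+}$, $h^{-}$ and $z$ that go from $0$ to $1$, from
$1$ to $0$ and from $-1$ to $0$, respectively. Near $t=-\infty$ let them be
real exponential solutions of the affine equations above. Let
$\dot h^{+}>0$ everywhere, and let $h^{+}$ be an exponential solution near
$+\infty$ as well. Let $\dot h^{-}<0<\dot z$ for $t\leq0$, and
\[
h^{-}(t)=-z(t)=\varepsilon\re e^{\lambda t}\qquad\text{for }t\geq0.
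\]
Here $\lambda$ is a non-real root at $p$, and $\varepsilon>0$ is chosen small
after $h^{+}$ is fixed.

These functions solve the equation for $f_{0}$ outside compact time intervals.
For $h^{-}$ and $z$ the intervals end at $t=1$. On these intervals the
coordinate $y=x(t-1)$ is strictly monotone and $|y|\geq\varepsilon$, whereas
$|y|<\varepsilon$ on the two oscillating tails. In addition, $x>y$ on the arc
of $h^{+}$, $x<y$ on that of $h^{-}$, and $y<0$ on that of $z$. So the three
arcs are embedded and meet no other points of the three curves. We can
therefore correct $f_{0}$ near them so that $h^{\pm}$ and $z$ become
solutions.

On the tails $b$ is a non-zero constant. Using \eqref{EQ: Tube}, we arrange
that along each of the three solutions
\begin{description}
\item[\textbf{(A1)}] $b$ has finitely many zeros, and they are simple.
\end{description}
We shift each solution by an integer so that $[-1,0]$ lies far in its monotone
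past. Then each of them satisfies
\begin{description}
\item[\textbf{(A2)}]
$\inf\{|x(t+j)-x(t)|\colon t\in[-1,0],\ j\in\Z\setminus\{0\}\}>0$.
\end{description}
For $z$ we have in addition
\begin{description}
\item[\textbf{(A3)}] $\max_{[-1,0]}z<\inf h^{\pm}$, and
$(v(t),v(t-1))\neq(0,0)$ for all $t\in[-1,0]$ and all non-zero
$v\in U^{2}(z)$.
\end{description}
The last property holds because there $v$ is a combination of two real
exponentials. All three conditions are open.

\emph{Step 3. Density.}
Assume \textbf{(A1)}, and let $O$ be an open dense subset of $(-1,0)$. The
operator $D\Psi$ sends $\phi$ to the solution of $\dot\psi=a\psi+b\phi$ with
$\psi(-1)=\phi(0)$. Primitives of test functions supported in an open dense
set are dense among the continuous functions vanishing at $-1$. So the image
of $C^{\infty}_{c}(O)$ after one step is dense in $\{\psi(-1)=0\}$. After two
or more steps it is dense in $\E$. The same argument shows that each $D\Psi$
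has dense range.

\emph{Step 4. General position.}
Let one of our heteroclinic orbits satisfy \textbf{(A1)} and \textbf{(A2)},
and let $0\neq v\in U^{m}$. We claim that $v$ does not vanish on any interval
$I\subset(-1,0)$.

Otherwise the equation and \textbf{(A1)} make $v$ vanish on $I-j$ for all
$j\geq0$. Normalize the segments $v_{-j}$ and pass to a limit, using
\textbf{(F1)}. We get a non-zero element of the spectral subspace at the
initial fixed point, all of whose iterates vanish on $I$. Their complex span
contains an eigenfunction. This is impossible, since the eigenfunctions have
the form $\exp\int(a+b/\mu)$.

So $O=\{t\in(-1,0)\colon v(t)\neq0\}$ is dense. For $d\in C^{\infty}_{c}(O)$
apply \eqref{EQ: Tube} with $\delta_{1}=s(\dot d-ad)/v$ and $\delta_{2}=0$.
The first variation of the segment $v_{0}$ with respect to $s$ equals $d$. By
Step 3 and Lemma \ref{LEM: Rank}, finitely many arbitrarily small
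perturbations put the orbit in $(m,l)$-general position.

In particular, we can make $h^{\pm}$ and $z$ transversal. Let $\mathcal U$ be
a small neighborhood of the resulting nonlinearity.

\emph{Step 5. Conditions \textbf{(G1)}--\textbf{(G3)}.}
Call a transversal orbit from $r$ to $p$ or $q$ admissible if it satisfies
\textbf{(A1)}--\textbf{(A3)}. By \textbf{(F2)}, glued orbits inherit these
properties uniformly in $k$. This gives \textbf{(G1)}.

For \textbf{(G2)}, the required gaps are provided by \eqref{EQ: Alternate}.
The finitely many open conditions of general position are obtained from Step
4. Then we change $\bar b$ slightly at $p$ and at $q$. By Lemma
\ref{LEM: Roots}, the arguments of all non-real multipliers become irrational
multiples of $\pi$, except for countably many values of $\bar b$.

For \textbf{(G3)} take $D=C^{\infty}_{c}(-1,0)$, which is allowed by Step 3.
Let $a^{k}$ be the coefficient $a$ along $z^{k}$. On $[-1,0]$ put
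$w(t)=(v^{k}(t)+d_{k}(t),\,v^{k}(t-1))$. This vector is bounded away from zero
by \textbf{(A3)}. Apply \eqref{EQ: Tube} along $z^{k}$ with
\[
(\delta_{1},\delta_{2})=(\dot d_{k}-a^{k}d_{k})\,w/|w|^{2}.
\]
The segment $v^{k}_{0}$ is then replaced exactly by $v^{k}_{0}+d_{k}$. By
\textbf{(A2)} and \textbf{(A3)}, a tube of a radius independent of $k$ avoids
the rest of the trace of $z^{k}$ and the traces of $h^{\pm}$. Complete
solutions are smooth, and their convergence improves to local $C^{\infty}$
convergence by differentiating the equations. Hence the perturbations tend to
zero in $C^{\infty}_{b}$, and $z^{k}$ remains admissible.

Theorem \ref{TH: Generic} now gives \eqref{EQ: Collapse} on a dense
$G_{\delta}$ set, and $W^{u}(r)$ lies in the global attractor. The time-one
map of a Lipschitz ODE has a Lipschitz inverse. So \eqref{EQ: Collapse}
excludes a Lipschitz model.
\end{proof}

\section{Semilinear parabolic equations}\label{SEC: Parab}

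We use the following standard properties of \eqref{EQ: Parab}
\cite{Henry,Temam}. The semiflow is smooth in $(t,v)$ for $t>0$ and has
compact derivatives. The equation, its linearizations and their adjoints have
the backward uniqueness property. In particular, the derivatives of the
semiflow are injective and have dense ranges.

\begin{proof}[Proof of Theorem \ref{TH: Parab}]
\emph{Step 1. An example.}
In the eigenbasis of $A$ write
\[
v=\big((10+y_{1})\cos2\pi\theta,\ (10+y_{1})\sin2\pi\theta,\
y_{2},y_{3},\ldots\big),
\]
where $\theta\in\R/\Z$, $y\in\E:=\ell^{2}$ and $\|y\|<2$. Let $e_{n}$ be the
standard basis of $\E$, and put $A'e_{n}=\lambda_{n+1}e_{n}$. Only two
coordinates have been changed. Hence every system
\[
\dot\theta=1,\qquad \dot y=-A'y+G(y),\qquad G\in C^{\infty}_{b}(\E;\E),
\]
is a restriction of an equation \eqref{EQ: Parab}.

Let $B_{j}$ be the $2\times2$ block with both diagonal entries equal to
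$-\lceil\lambda_{2j+1}\rceil-2$ and with off-diagonal entries $\pm\pi/2$ of
opposite signs. Put
\[
L_{p}=\operatorname{diag}(1,B_{1},B_{2},\ldots),\qquad
L_{q}=\operatorname{diag}(1,-1,B_{1},B_{2},\ldots),
\]
\[
L_{r}=\operatorname{diag}(1,1,-\lambda_{4},-\lambda_{5},\ldots).
\]
Since the gaps of $A$ are bounded, the operators $L_{o}+A'$ are bounded for
$o=p,q,r$.

Choose distinct points $p,q,r$ in the open unit ball of
$\operatorname{span}(e_{1},e_{2},e_{3})$. Let $\dot y=L_{o}(y-o)$ near each of
them. In this three-dimensional ball draw disjoint embedded curves from $p$ to
$q$, from $q$ to $p$ and from $r$ to $p$. Near their ends let them be
trajectories of the linear systems. They leave along $e_{1}$, enter $q$ along
$e_{2}$, and enter $p$ along two different spirals in the plane of
$e_{2},e_{3}$. Correct $G$ near the compact middle arcs so that the three
curves become trajectories.

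For $F$ close to this example, let $\Psi_{F}$ be the return map to the section
$\{\theta=0\}$, defined near the closures of the curves. It has the fixed
points $p,q,r$ of indices $1,1,2$. Its derivative is induced by the derivative
of the semiflow modulo the velocity vector. So it is compact and injective and
has dense range.

\emph{Step 2. Perturbations.}
Let $u(t)$, $t\in I$, be a compact arc of a periodic or heteroclinic
trajectory on which $\theta$ runs through $[1/4,3/4]$. Let
$K(t)\in\mathcal L(\HH)$ be a smooth family, supported inside $I$, with
$K(t)\dot u(t)=0$. Add to $F(v)$ the term
\begin{equation}\label{EQ: TubeParab}
\chi\big(\|v-u(t)\|^{2}\big)\,K(t)\,(v-u(t)),
\end{equation}
where $t$ is determined by $\theta(u(t))=\theta(v)$, and $\chi$ is a cut-off
equal to $1$ near $0$. This preserves the arc and adds $K(t)$ to the
linearization along it. By backward uniqueness, a thin tube around a
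heteroclinic arc avoids the other turns of the trajectory. It also avoids the
closures of any finitely many other heteroclinic trajectories.

Take the arc between the points $z_{0}$ and $z_{1}$ of an orbit of $\Psi_{F}$.
Let $v(t)$ and $d(t)$ be the solutions of the linearized equation that start
at $z_{0}$ from $v_{0}\neq0$ and from a small $d\in\E$. Let $\eta(t)$ increase
smoothly from $0$ to $1$ inside $I$. Put $w=v+\eta d$, and let $w^{\perp}$ be
the component of $w$ orthogonal to $\dot u$. It does not vanish. With
\[
K(t)=\dot\eta(t)\,
\frac{\langle\,\cdot\,,w^{\perp}(t)\rangle}{\|w^{\perp}(t)\|^{2}}\,d(t),
\]
the function $w$ solves the perturbed linearized equation. Thus the new
derivative of the return map sends $v_{0}$ to $D\Psi_{F}(z_{0})(v_{0}+d)$. The
perturbation depends smoothly on $d$ and vanishes for $d=0$.

By Lemma \ref{LEM: Rank}, any finite number of general position conditions can
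be achieved by an arbitrarily small perturbation. We make the three orbits of
Step 1 transversal, and let $\mathcal U$ be a small neighborhood of the
resulting $F$. Declare all transversal orbits from $r$ to $p$ or $q$
admissible. Then \textbf{(G1)} holds.

The same construction along $z^{k}$ gives \textbf{(G3)} with $D=\E$. Indeed,
by \textbf{(F2)} the radius of the tube can be chosen independently of $k$,
and by smoothing the perturbations tend to zero in $C^{\infty}_{b}$.

\emph{Step 3. Multipliers.}
Let $F\in\mathcal U$, and let $o$ be $p$ or $q$. In the coordinates
$(\theta,y)$ the linearization along the corresponding periodic orbit is
$\dot w=(0\oplus L_{o}+R(t))w$. The period $T$ is close to $1$, and we may
assume $\|R(t)\|<1/8$.

The operator $d/dt-0\oplus L_{o}$ is normal on the space of $T$-periodic
square integrable functions. So every Floquet exponent lies at a distance less
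than $1/8$ from
\[
\big(\{0\}\cup\operatorname{spec}L_{o}\big)+(2\pi i/T)\Z.
\]
The same holds for $sR(t)$ with $0\leq s\leq1$. Hence each of these disjoint
clusters contains as many multipliers as it does for $R=0$.

Apart from the trivial multiplier, we get exactly one real multiplier at $p$
and exactly two at $q$. They are followed by infinitely many non-real ones,
with arguments near $\pm\pi/2$.

It remains to separate the moduli and to adjust the arguments. Let
$V\subset\HH$ be the spectral subspace of the monodromy operator $M$ for
finitely many of the non-trivial clusters. Let $X(t)$ be the linearized
evolution restricted to $V$, and let $P(t)$ be the spectral projector onto
$X(t)V$. It annihilates $\dot u(t)$. For $E\in\mathcal L(V)$ apply
\eqref{EQ: TubeParab} with
\[
K(t)=\dot\eta(t)\,X(t)EX(t)^{-1}P(t).
\]
This replaces $M|_{V}$ by $M|_{V}e^{E}$ and does not change the rest of the
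spectrum. So $M|_{V}$ can be replaced by any nearby real operator.

Given $N$, we first make sufficiently many leading pairs simple, with distinct
moduli. This gives the pattern \eqref{EQ: Alternate} up to the index $N+2$,
and it is an open condition. Next we obtain the required general position from
Step 2, which is also open. Finally we make the arguments of these pairs
irrational multiples of $\pi$. This proves \textbf{(G2)}.

\emph{Step 4. Conclusion.}
By Theorem \ref{TH: Generic}, \eqref{EQ: Collapse} holds on a dense
$G_{\delta}$ subset of $\mathcal U$. Suppose that for such an $F$ the
attractor $\mathcal A\supset W^{u}(r)$ has a Lipschitz model. Then the maps
$\varphi^{t}|_{\mathcal A}$, $0\leq t\leq2$, have uniformly Lipschitz
inverses.

Let $x,y\in W^{u}(r)$ have return times $t_{x}\leq t_{y}$, both close to $1$.
Put $\delta=\|\Psi_{F}(x)-\Psi_{F}(y)\|$. Then
\[
\|x-\varphi^{t_{y}-t_{x}}(y)\|\leq C\delta.
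\]
Since $\dot\theta$ is close to $1$, comparison of the $\theta$-coordinates
gives $t_{y}-t_{x}\leq C'\delta$. The velocity is bounded on $\mathcal A$, so
$\|x-y\|\leq C''\delta$. This contradicts \eqref{EQ: Collapse}.
\end{proof}

\section{Limitations and further developments}\label{SEC: Further}

We do not know whether \textbf{(NR)} can be removed from Theorem
\ref{TH: Parity}. For a particular delay, such as $\tau=17$, Corollary
\ref{COR: MG} therefore excludes $C^{1}$ manifolds. More generally, it
excludes Lipschitz manifolds that are differentiable at the two stationary
points. It does not exclude all Lipschitz manifolds.

The obstruction also uses the zero solution. It says nothing about invariant
manifolds that contain only the part of the attractor separated from zero. For
the full attractor it shows the need for methods that do not pass through an
inertial manifold, such as the compound cocycle approach of
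\cite{AnRom}.

Genericity in Theorems \ref{TH: Parab} and \ref{TH: Delay} is meant in the
sense of Baire. We make no claim about almost every parameter in a
finite-dimensional family. The nonlinearities in Theorem \ref{TH: Parab} are
nonlocal, and the theorem does not settle the inertial manifold problem for
the two-dimensional Navier--Stokes equations. An application of Lemma
\ref{LEM: Passage} there would need heteroclinically connected periodic orbits
such that every sufficiently large index splits a non-real pair of multipliers
of at least one of them. It would also need an analogue of \textbf{(G3)} for
perturbations of the force.

\end{document}
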